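\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\Prob}{\operatorname{\mathbb P}}
\newcommand{\ml}{\mathit{ML}}

\title{A Short Proof That an Urn Process\\ Approximates Maximal Lotteries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take an urn whose balls are labeled with alternatives. In each round, a random voter compares two random balls, and the loser receives the label of the winner. Occasionally, a ball receives a random label instead. Brandl and Brandt (Theor.\ Econ., 19(2), 2024) proved that if these mutations are rare and the urn is large, then the contents of the urn are near a maximal lottery in most rounds. We give a short proof of their full theorem that needs no differential equation and no fixed-point theorem. One drift computation and the skew-symmetry of majority margins show that two independent urns have nearly the same contents in the long run, and the theorem follows. The proof also gives an explicit bound on the number of balls required.
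\end{abstract}

\section{Introduction}\label{sec:intro}

It has been known since Condorcet that every alternative may lose a majority vote against some other alternative. Randomization offers a way out. There is always a lottery over the alternatives that no other lottery beats in expectation, and \citet{Fish84} proposed to base collective decisions on these \emph{maximal lotteries}. The usual way to find one is to collect all preferences and solve a linear program.

\citet{BrBr24} showed that an urn can do this job approximately. Each of its $N$ balls carries the name of an alternative. In a typical round, a random voter is shown two random balls and copies the label she prefers onto the other ball. With a small probability $r$, the round is a mutation instead, and one ball gets a random label. Their main theorem says that, for small $r$ and large $N$, the distribution of labels spends most rounds close to a maximal lottery.

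Their proof passes through an urn with a continuum of balls, which is governed by a differential equation. They find a rest point of this equation with Brouwer's theorem and prove that it attracts all solutions uniformly. They then show that the finite urn tracks these solutions on bounded time intervals, and join the intervals with a strong law of large numbers.

In this paper, we prove the same theorem by comparing the urn with a second finite urn. The argument has two steps.
\begin{itemize}
\item \emph{One urn.} In the stationary distribution, the harmonic number of the count of any label has zero expected change. Writing this out gives one inequality per alternative. These inequalities already show that the mean contents of the urn are an approximate maximal lottery.
\item \emph{Two urns.} Take two independent urns, possibly of different sizes. Weight the inequalities of each by the mean contents of the other, and add. The preferences cancel, and what remains bounds the distance between the two urns.
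\end{itemize}
Beyond elementary inequalities and compactness of the simplex, we use only the ergodic theorem and the convergence theorem for finite Markov chains. The proof is also quantitative. It gives an explicit sufficient number of balls for every preference profile, which \citet{BrBr24} obtain for profiles with a Condorcet winner.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:result} states the theorem and explains the idea of the proof. Section~\ref{sec:tied} treats a special case in which the fluctuations of the urn can be computed exactly. Section~\ref{sec:discussion} relates the argument to earlier work. The Appendix contains the complete proof.

\section{The Model}\label{sec:model}

We follow the notation of \citet{BrBr24}. The alternatives are $[d]=\{1,\dots,d\}$, and the set of lotteries is $\Delta=\{x\in\mathbb R^d_{\ge0}\colon\sum_i x_i=1\}$. We write $|x|=\sum_i|x_i|$ for the $L^1$-norm and $e_i$ for the $i$th unit vector.

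Fix a profile $R$ of asymmetric preference relations of finitely many voters. Let $M(i,j)$ be the fraction of voters who prefer $i$ to $j$, and let $\tilde M=M-M^\intercal$. All we use about $M$ is that
\[
M(i,j)\ge0,\qquad M(i,i)=0,\qquad M(i,j)+M(j,i)\le1 .
\]
In particular, the entries of $\tilde M$ lie in $[-1,1]$, and $q^\intercal\tilde Mp+p^\intercal\tilde Mq=0$ for all $p,q\in\mathbb R^d$.

\subsection{Maximal Lotteries}

A lottery $p$ is \emph{maximal} if $(\tilde Mp)_i\le0$ for all $i\in[d]$. The set of maximal lotteries is denoted by $\ml(R)$. It may contain more than one lottery.

\subsection{Markov Chains}

Consider an irreducible and aperiodic Markov chain on a finite set $S$ with transition matrix $P$. Let $X(n,p_0)$ be its state after $n$ rounds when started at $p_0$, and let $\pi$ be its unique stationary distribution. The \emph{drift} of a function $g\colon S\to\mathbb R$ at $x$ is $\sum_{y}P(x,y)(g(y)-g(x))$. We need three facts.
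\begin{enumerate}
\item[(F1)] The drift of every function has mean zero under $\pi$.
\item[(F2)] For all $U\subseteq S$ and $p_0\in S$, almost surely $\frac1n|\{k\le n\colon X(k,p_0)\in U\}|\to\pi(U)$.
\item[(F3)] There are $K\ge1$ and $\alpha\in(0,1)$ such that $|\Prob(X(n,p_0)\in U)-\pi(U)|\le K\alpha^n$ for all $U\subseteq S$, $p_0\in S$, and $n\ge0$.
\end{enumerate}
The first restates $\pi^\intercal P=\pi^\intercal$. The other two are the ergodic theorem and the convergence theorem \citep[Theorems 4.16 and 4.9]{LPW09}.

\subsection{The Urn Process}

An urn with $N$ balls has state space $\Delta^{(N)}=\{x\in\Delta\colon Nx\in\mathbb N_0^d\}$. Let $r\in(0,1]$ be the mutation rate. For $i\ne j$, a ball with label $j$ is relabeled $i$, so that the state moves from $x$ to $x+\frac1N(e_i-e_j)$, with probability
\begin{equation}\label{eq:transition}
2(1-r)\,x_ix_jM(i,j)+\frac rd\,x_j .
\end{equation}
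With the remaining probability, which is at least $\frac rd$, the state stays the same.\footnote{For complete preferences, this is exactly the transition matrix of \citet{BrBr24}. If indifferent voters toss a coin, as suggested there, then $M$ changes but $\tilde M$ and the three properties above do not. That variant is therefore covered as well.} The resulting chain $X^{(N,r)}(n,p_0)$ is thus aperiodic, and it is irreducible because mutations connect all states. We call its stationary distribution $\pi^{(N,r)}$.

\section{The Result}\label{sec:result}

Informally, the theorem makes the following claim.
\begin{quote}
\emph{Once the mutation rate is fixed at a small value, a single maximal lottery describes the contents of every large urn in most rounds.}
\end{quote}
Apart from its last sentence, the statement below is Theorem 1 of \citet{BrBr24}.

\begin{theorem}\label{thm:main}
For all $\delta,\tau>0$, there is $r_0>0$ with the following property. For every $0<r\le r_0$, there are $p^*\in\ml(R)$ and $N_0\in\mathbb N$ such that, whenever $N\ge N_0$ and $p_0\in\Delta^{(N)}$,
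\begin{equation}\label{eq:first}
\lim_{n\to\infty}\frac1n\left|\left\{k\le n\colon \bigl|X^{(N,r)}(k,p_0)-p^*\bigr|\le\delta\right\}\right|\ge1-\tau\quad\text{almost surely,}
\end{equation}
and, for some $C>0$ and all $n\in\mathbb N_0$,
\begin{equation}\label{eq:second}
\Prob\left(\bigl|X^{(N,r)}(n,p_0)-p^*\bigr|\le\delta\right)\ge1-\tau-e^{-\lfloor Cn\rfloor}.
\end{equation}
If $\delta,\tau\le1$, one can take $N_0=\lceil128\,d^2/(r\delta^2\tau)\rceil$.
\end{theorem}

As in the original theorem, $C$ may depend on $N$. This cannot be avoided, since a round moves the state by at most $\frac2N$.

By (F2) and (F3), it suffices to show that $\pi^{(N,r)}$ is concentrated near $p^*$. To see why it is, ignore for a moment that the urn is discrete and that labels can vanish. Let $X$ be a stationary urn with mean $p$. The drift of $N\log x_i$ is roughly $2(1-r)(\tilde Mx)_i+\frac r{dx_i}-r$, so (F1) suggests that
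\[
2(1-r)(\tilde Mp)_i+\frac rd\,\E\left(\frac1{X_i}\right)\approx r .
\]
Since the second term is positive, $p$ is nearly maximal when $r$ is small. Now let $Y$ be an independent stationary urn with mean $q$. Weight the relations for $X$ by $q$ and those for $Y$ by $p$, and add them all. The terms with $\tilde M$ cancel and leave
\[
\E\sum_{i}\left(\frac{Y_i}{X_i}+\frac{X_i}{Y_i}\right)\approx2d .
\]
Each of the $d$ summands is at least $2$, with equality only if $X_i=Y_i$. Hence $X\approx Y$, and two independent random vectors can be close only if both are nearly constant. The Appendix turns this sketch into a proof by replacing the logarithm with a harmonic number.

The first half of the argument gives a guarantee for temporal averages that needs far fewer balls than Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:average}
Let $0<r\le\frac12$ and $N\ge 2d/r$. From every initial state, $\frac1n\sum_{k<n}X^{(N,r)}(k,p_0)$ converges almost surely to a lottery $p$ with $(\tilde Mp)_i\le r$ for all $i\in[d]$.
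\end{corollary}
\begin{proof}
By (F2), the limit is the mean of $\pi^{(N,r)}$. Lemma~\ref{lem:one} in the Appendix gives the bound.
\end{proof}

\begin{remark}[Multiple maximal lotteries]
The theorem asks for one $p^*$ that works for all $N\ge N_0$. If $\ml(R)$ is not a singleton, it is not enough to show that each urn is concentrated near its own mean, because the mean might move with $N$. For this reason, we let the two urns have different sizes.
\end{remark}

\begin{remark}[Dependence on the profile]
The threshold $r_0$ in the proof depends on $R$ and $\delta$, but not on $\tau$. For a given $r$, the bound $N_0$ does not depend on $R$. We have not optimized the constant $128$.
\end{remark}

\section{The Case of a Tied Electorate}\label{sec:tied}

The main estimate of the proof, Lemma~\ref{lem:two}, bounds the expected squared distance between two independent stationary urns of size $N\ge 4d/r$ by $32d^2/(rN)$. The following example, which the proof does not use, shows that the order $1/(rN)$ is correct.

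Let $d\ge2$ and consider two voters with opposite rankings. Then $M(i,j)=\frac12$ for $i\ne j$, every lottery is maximal, and the urn is the neutral Moran model of population genetics. Let $X\sim\pi^{(N,r)}$. By symmetry, all $X_i$ have mean $\mu=\frac1d$ and the same variance $\sigma^2$. By \eqref{eq:transition}, the drift of $(x_i-\mu)^2$ is
\[
-\frac{2r}N(x_i-\mu)^2+\frac1{N^2}\Bigl(2(1-r)x_i(1-x_i)+r\mu(1-x_i)+r(1-\mu)x_i\Bigr).
\]
Hence, (F1) gives $rN\sigma^2=\mu(1-\mu)-(1-r)\sigma^2$. For an independent copy $Y$ of $X$, we obtain
\[
\E|X-Y|^2\ge\sum_i\E(X_i-Y_i)^2=2d\sigma^2=\frac{2(1-1/d)}{rN+1-r}.
\]

\section{Discussion}\label{sec:discussion}

The proof combines ideas from the study of urns and evolutionary games with a standard way of estimating stationary distributions. We describe the closest work in each area.

\subsection{Urn Processes and Evolutionary Game Theory}

\textbf{\citet{BrBr24}} supply the model, the theorem, and the only previous proof we know of. We use none of their results, but several of their ideas. They show that their differential equation has only one rest point by weighting the equations for each of two rest points with the other and invoking skew-symmetry. Lemma~\ref{lem:two} carries out this computation for two random urns, where it yields concentration and makes the differential equation unnecessary. The compactness argument that selects $r_0$ and the use of (F3) are also theirs. They point out that concentration of the stationary distribution would imply the theorem, but establish it directly only when there is a Condorcet winner. Table~\ref{tab:comparison} compares the two proofs.

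\begin{table}[tb]\centering\footnotesize
\begin{tabular}{lll}
\toprule
Task & \citet{BrBr24} & This paper\\
\midrule
Find the center & Brouwer's theorem, uniqueness & mean of the urn with $N_0$ balls\\
Show stability & differential equation, relative entropy & Lemmas~\ref{lem:one} and~\ref{lem:two}\\
Return to finite urns & \citet{Kurt70}, Gr\"onwall's inequality & not needed\\
Pass to the long run & restarts, one-sided strong law & ergodic theorem\\
\bottomrule
\end{tabular}
\caption{The steps of the two proofs.}\label{tab:comparison}
\end{table}

\textbf{\citet{LaLa17}} study growing urns without mutations. They use harmonic numbers as a discrete logarithm and weight them by the maximal lottery to obtain a submartingale. The test function in Lemma~\ref{lem:one} is the same discrete logarithm. We apply it to one label at a time and take the weights from a second urn.

\textbf{\citet{HoSi98}} present the classical method of locating the temporal averages of Lotka--Volterra and replicator dynamics by averaging the derivative of $\log x_i$. Lemma~\ref{lem:one} is a stochastic counterpart of this method. For deterministic dynamics in zero-sum games, the stabilizing effect of mutations has also been established with relative entropy by \citet{ASI22}.

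\subsection{Stationary Distributions of Large Populations}

\textbf{\citet{BeWe03}} prove general theorems that tie the long-run behavior of a large population to that of a differential equation. One could shorten the original proof by citing such a theorem. This would move the approximation argument into the citation, and the differential equation would still have to be analyzed.

Bounding stationary expectations by applying (F1) to a well-chosen function is a standard technique \citep[see, e.g.,][]{GlZe08}. \textbf{\citet{Ying15}} uses it to obtain mean-square errors of order $1/N$ for a broad class of population models, under stability assumptions on the limiting differential equation. Lemma~\ref{lem:two} has the same order and makes no reference to a limit.

\appendix
\section*{APPENDIX: Proofs}

Appendix~\ref{app:one} derives an inequality for a single urn. Appendix~\ref{app:two} applies it to two urns to show that they are close. Appendix~\ref{app:main} deduces Theorem~\ref{thm:main}.

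\section{One Urn}\label{app:one}

\begin{lemma}\label{lem:one}
Let $X\sim\pi^{(N,r)}$, $p=\E X$, and $h\ge\frac1N$. Then, for all $i\in[d]$,
\begin{equation}\label{eq:one}
2(1-r)(\tilde Mp)_i+\left(\frac rd-2h\right)\E\left(\frac1{X_i+h}\right)\le r .
\end{equation}
In particular, if $r\le\frac12$ and $N\ge2d/r$, then $(\tilde Mp)_i\le r$.
\end{lemma}

\begin{proof}
Fix $i$ and a state $x$. Summing \eqref{eq:transition} over the other labels shows that label $i$ gains a ball with probability $ax_i+\frac rd$ and loses a ball with probability $bx_i$, where
\[
a=2(1-r)(Mx)_i-\frac rd\le2
\qquad\text{and}\qquad
b=2(1-r)(M^\intercal x)_i+r-\frac rd\ge0 .
\]
Let $g(x)=N\sum_{k=1}^{Nx_i}\frac1k$. A gain raises $g$ by $1/(x_i+\frac1N)$. A loss, which can occur only if $x_i>0$, lowers $g$ by $1/x_i$. The drift of $g$ at $x$ is therefore
\begin{align*}
\frac{ax_i+\frac rd}{x_i+\frac1N}-b\,\mathbf 1_{\{x_i>0\}}
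&\ge\frac{ax_i+\frac rd}{x_i+h}-b
=a-b+\frac{\frac rd-ah}{x_i+h}\\
&\ge2(1-r)(\tilde Mx)_i-r+\frac{\frac rd-2h}{x_i+h}.
\end{align*}
The first inequality holds because $ax_i+\frac rd$ is a probability, $h\ge\frac1N$, and $b\ge0$. The second uses $a\le2$. By (F1), the drift has mean zero under $\pi^{(N,r)}$, which gives \eqref{eq:one}.

For the last claim, take $h=\frac1N$. The second term in \eqref{eq:one} is then non-negative, so that $(\tilde Mp)_i\le\frac r{2(1-r)}\le r$.
\end{proof}

\section{Two Urns}\label{app:two}

\begin{lemma}\label{lem:two}
Let $N,N'\ge N_0\ge4d/r$, and let $X\sim\pi^{(N,r)}$ and $Y\sim\pi^{(N',r)}$ be independent. Then
\[
\E|X-Y|^2\le\frac{32d^2}{rN_0}.
\]
\end{lemma}

\begin{proof}
Let $h=\frac1{N_0}$ and $c=\frac rd-2h$, so that $dh\le\frac14$ and $c\ge\frac r{2d}$. Write $p=\E X$, $q=\E Y$, $A_i=X_i+h$, and $B_i=Y_i+h$.

Multiply \eqref{eq:one} by $\E B_i=q_i+h$ and sum over $i$. Using independence and $(\tilde Mp)_i\ge-1$, we get
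\[
2(1-r)\,q^\intercal\tilde Mp+c\,\E\sum_i\frac{B_i}{A_i}\le r(1+dh)+2(1-r)dh\le r+2dh .
\]
The same inequality holds with the two urns exchanged. Add the two inequalities, so that the terms with $\tilde M$ cancel, and subtract $2dc=2r-4dh$ from both sides. This yields
\[
c\,\E\sum_i\frac{(X_i-Y_i)^2}{A_iB_i}=c\,\E\sum_i\left(\frac{B_i}{A_i}+\frac{A_i}{B_i}-2\right)\le8dh .
\]
Since $\sum_iA_iB_i\le(1+dh)^2\le2$, the Cauchy--Schwarz inequality gives
\[
|X-Y|^2\le2\sum_i\frac{(X_i-Y_i)^2}{A_iB_i}.
\]
Hence, $\E|X-Y|^2\le16dh/c\le32d^2h/r$.
\end{proof}

\section{Proof of the Theorem}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decreasing $\delta$ or $\tau$ strengthens the claim, so assume $\delta,\tau\le1$.

There is $r_0\in(0,\frac12]$ such that every lottery $q$ with $\max_i(\tilde Mq)_i\le r_0$ is within $\frac\delta2$ of a maximal lottery. Otherwise, there would be lotteries $q^k$ with $\max_i(\tilde Mq^k)_i\le\frac1k$, none of which is within $\frac\delta2$ of a maximal lottery. But they have an accumulation point in $\Delta$, and this point is maximal, a contradiction.

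Fix $0<r\le r_0$, and let $N_0=\lceil128d^2/(r\delta^2\tau)\rceil\ge4d/r$. Let $Y\sim\pi^{(N_0,r)}$ and $q=\E Y$. By Lemma~\ref{lem:one}, $\max_i(\tilde Mq)_i\le r\le r_0$. We can thus pick $p^*\in\ml(R)$ with $|q-p^*|\le\frac\delta2$.

Now let $N\ge N_0$, and let $X\sim\pi^{(N,r)}$ be independent of $Y$. Jensen's inequality gives $\E|X-q|^2\le\E|X-Y|^2$. By Markov's inequality and Lemma~\ref{lem:two},
\[
\Prob\bigl(|X-p^*|>\delta\bigr)\le\Prob\bigl(|X-q|>\tfrac\delta2\bigr)\le\frac4{\delta^2}\cdot\frac{32d^2}{rN_0}\le\tau .
\]
So the set $U=\{x\in\Delta^{(N)}\colon|x-p^*|\le\delta\}$ satisfies $\pi^{(N,r)}(U)\ge1-\tau$, and \eqref{eq:first} follows from (F2).

Finally, take $K$ and $\alpha$ from (F3), choose $m\in\mathbb N$ with $K\alpha^m\le e^{-1}$, and let $C=\frac1m$. If $k=\lfloor Cn\rfloor$ is zero, \eqref{eq:second} is trivial. Otherwise, $K\alpha^n\le(K\alpha^m)^k\le e^{-k}$, and \eqref{eq:second} follows from (F3).
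\end{proof}

\end{document}
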